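# The modular generator of a massive free field in a double cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-particle modular generator $K_m$ of a double cone for a free field of mass $m$, in spacetime dimension at least three. It has long been conjectured that $K_m-K_0$ is a pseudodifferential operator of order zero. We prove that the conjectured order is correct: for the Klein–Gordon field and for the Dirac field, $K_m-K_0$ is bounded. For the Klein–Gordon field, we also show that the difference is not compact and is not a pseudodifferential operator of class $S^0_{1,0}$. The proofs present the massive and massless local subspaces as correspondences over a single space of entire functions.

## 1 Introduction

The vacuum of a quantum field theory equips the observables of a spacetime region with a modular group. For a free field, this group is determined by an operator on Cauchy data. For a double cone and mass zero, the group acts by conformal transformations, and its generator $K_0$ is a differential operator of order one [12, 13]. For mass $m>0$, no comparable description of the generator $K_m$ is known.

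The expectation has been that $K_0$ remains the leading part of $K_m$, with a pseudodifferential remainder of order zero; see [15, 16] and the formulation in [5]. A proof was announced in [5], but to my knowledge it has not been upheld. There is an abstract formula for $K_m$ [10], numerical evidence for a nontrivial mass dependence [4], a small-mass expansion for two-dimensional fermions [7], and a physical argument that the leading term is independent of the mass [2]. I know of no earlier proof that $K_m-K_0$ has lower order than $K_0$.

We decide both parts of the conjecture. The difference is bounded for every mass (Theorem 2.2). For the scalar field, however, it is not pseudodifferential in the usual sense. It takes a definite value on high-frequency waves focused at the centre of the ball, and this value is lost when the focus is moved by an arbitrarily small amount (Theorem 2.3). We do not treat spacetime dimension two, and we make no claim about the exotic classes $S^0_{\rho,\delta}$ with $\delta>0$.

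The difficulty is that $K_m$ is the logarithm of an operator with exponentially small spectral values, which the symbol calculus cannot see. Our setup resembles Ludewig's treatment of Lagrangian correspondences [14]. There, a subspace in general position is the graph of an unbounded operator $T$. One computes with bounded operators in place of $T$, and one replaces the subspace by a span of bounded maps. Here the modular operator is $T^*T$, where $T=r_-r_+^{-1}$ comes from a span
$$V^-\xleftarrow{\ r_-\ }\mathcal H\xrightarrow{\ r_+\ }V^+ .$$
We never compare the operators $T$ for different masses. We choose the apex $\mathcal H$ so that the *legs* can be compared by elementary inequalities. None of the theorems of [14] is needed.

Our apex consists of Fourier transforms of functions on the time axis. Such descriptions go back to the timelike tube theorem [3] and, in the massless case, appear in [6]. The change of apex is a transmutation operator of the kind classical in Sturm–Liouville theory.

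The paper is organized as follows.

1. In Section 2, we state the results and compare logarithms of positive operators.
2. In Section 3, we construct the common apex and prove estimates that are uniform in the angular momentum.
3. In Section 4, we prove that $K_m-K_0$ is bounded.
4. In Section 5, we study this difference at high frequency.

## 2 Local subspaces as correspondences

In this section, we define $K_m$ and state the main theorems. Fix $n\ge2$ and let $\mathbb B\subset\mathbb R^n$ be the open unit ball. Other radii are obtained by scaling. Inner products are antilinear in the first variable.

### 2.1 The modular generator

For the *scalar field*, Cauchy data are pairs $\Phi=(f,g)\in C_c^\infty(\mathbb B,\mathbb C)^2$, and we set
$$r^m_\pm\Phi=\omega_m^{1/2}\hat f\pm i\omega_m^{-1/2}\hat g\in L^2(\mathbb R^n),\qquad \omega_m(k)=\sqrt{|k|^2+m^2}.$$
For the *Dirac field*, Cauchy data are spinors $\Phi\in C_c^\infty(\mathbb B,\mathbb C^N)$, and $r^m_\pm$ are the positive and negative spectral projections of $-i\alpha\cdot\nabla+m\beta$ on $\mathbb R^n$. In both cases, put
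$$\|\Phi\|_m^2=\|r_+^m\Phi\|^2+\|r^m_-\Phi\|^2 .$$

For the Dirac field this is the $L^2$ norm. For the scalar field it is equivalent to the norm of $H^{1/2}\oplus H^{-1/2}$; when $m=0$, this uses the bounded support and $n\geq 2$. Hence the completion $W$ does not depend on $m$.

Let $C^m_\pm=(r_\pm^m)^*r_\pm^m$, with adjoints taken for $\|\cdot\|_m$. Then $C_+^m+C_-^m=1$. Both operators are injective by the Reeh–Schlieder property, which also follows from (4.1) below.

**Definition 2.1.** The *modular generator* is the operator $K_m=\log C^m_+-\log C^m_-$ on $W$.

Up to the choice of sign, this is the usual generator of the modular group on Cauchy data [1, 10, 13]. Indeed, $r^m_+$ intertwines $K_m$ with $-\log T^*T$, where $T=r^m_-(r^m_+)^{-1}$. For the massless scalar field, one has [13]
$$K_0(f,g)=i\pi\Big((1-|x|^2)g,\ \ \nabla\cdot\big((1-|x|^2)\nabla f\big)-(n-1)f\Big).\tag{2.1}$$

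**Theorem 2.2.** *For both fields and every $m>0$, the operators $K_m$ and $K_0$ have the same domain, and $K_m-K_0$ extends to a bounded operator $E$ on $W$.*

**Theorem 2.3.** *Consider the scalar field with $m>0$. There are smooth data $\Phi_\lambda$ supported in $\{|x|\le\frac12\}$ such that $\|\Phi_\lambda\|_0\to1$ and $\Phi_\lambda\to0$ weakly as $\lambda\to\infty$, and*
$$\liminf_{\lambda\to\infty}\operatorname{Re}\langle\Phi_\lambda,E\Phi_\lambda\rangle_0\ge\tfrac34\pi m,\qquad 
\limsup_{\lambda\to\infty}|\langle\Phi^y_\lambda,E\Phi^y_\lambda\rangle_0|\le c|y|^{1/2}.$$
*Here $\Phi^y_\lambda$ is the translate by $y$, with $0<|y|<\frac14$, and $c$ is independent of $y$. Consequently, $E$ is not compact, and it is not a pseudodifferential operator of class $S^0_{1,0}$ on $\mathbb B$.*

Orders refer to $H^{1/2}\oplus H^{-1/2}$, so a matrix of order zero has entries of orders $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

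**Remark 2.4.** By Theorem 2.2, the Dyson series for $e^{isK_m}$ around the conformal flow $e^{isK_0}$ converges in norm. For the scalar field, the form
$$q(\Phi,\Phi')=\langle\Phi,(C_+^m-C_-^m)\Phi'\rangle_m=2i\big(\langle f,g'\rangle-\langle g,f'\rangle\big)$$
does not depend on $m$. Therefore
$$q(\Phi,K_m\Phi)=2\pi\int_{\mathbb B}\Big((1-|x|^2)(|\nabla f|^2+|g|^2)+(n-1)|f|^2\Big)dx+O(\|\Phi\|_0^2).$$
For real data, the left-hand side is, up to normalization, the entropy of the wave packet in $\mathbb B$ [8]. Its leading term at high frequency is thus independent of the mass, as predicted in [2].

### 2.2 Comparison of logarithms

Write $A\sim B$ if $A$ and $B$ have the same domain and a bounded difference. We use that $\log x$, $-1/x$ and $x^\theta$, for $0<\theta<1$, are operator monotone on $(0,\infty)$. We also use the Heinz inequality [11], valid for bounded $U$ and bounded $X\geq0$:
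$$U^*X^\theta U\le\|U\|^{2-2\theta}(U^*XU)^\theta.\tag{2.2}$$
For positive operators $X$ and $G$, put $I(X,G)=\int_0^1(X+sG)^{-1}ds$. This expression decreases in both arguments, and $I(X,1)=\log(1+X^{-1})$.

**Lemma 2.5.** *Let $X$ and $Y$ be bounded, positive and injective.*

*(a) If $c^{-1}Y^\theta\le X^\theta\le cY^\theta$, then $\log X\sim\log Y$, and the difference has norm at most $\theta^{-1}\log c$.*

*(b) Let $G$ be bounded, positive and invertible, and suppose that $(G-1)\log X$ is bounded. Let $Z=G^{-1}X$, which is self-adjoint for $\langle G\cdot,\cdot\rangle$. Then*
$$\log Z\sim\log X,\qquad I(X,G)\sim I(X,1),\qquad -\log Z=I(X,G)G-\log(1+Z).$$
*The bounds depend only on $\|X\|$, $\|G^{\pm1}\|$ and $\|(G-1)\log X\|$.*

*Proof.* A vector $F$ lies in the domain of $\log X$ exactly when $\log(X+\varepsilon)F$ stays bounded as $\varepsilon\to0$. It therefore suffices to bound regularized differences uniformly in $\varepsilon$.

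(a) Monotonicity gives $\|\log(X^\theta+\varepsilon)-\log(Y^\theta+\varepsilon)\|\le\log c$.

(b) Let $I=I(X,1)$, and let $R$ be $G-1$ or $G^{-1}-1$. Then $R(1+I)$ is bounded, so $R^2\le c^2(1+I)^{-2}$. Taking square roots gives $|R|\le\varrho:=c(1+I)^{-1}$. Hence
$$(1+\varrho)^{-1}\le G\le1+\varrho .$$
Put $I_\varepsilon(G)=\int_\varepsilon^1(X+sG)^{-1}ds$. Since $\varrho$ commutes with $X$, we obtain
$$(1+\varrho)^{-1}I_\varepsilon(1)\le I_\varepsilon(G)\le(1+\varrho)I_\varepsilon(1).$$
Thus $\|I_\varepsilon(G)-I_\varepsilon(1)\|\le c$. The operators $I_\varepsilon(1)(G-1)$ are uniformly bounded too, and so are the operators $I_\varepsilon(G)G-I_\varepsilon(1)$. The claims now follow from $I_\varepsilon(G)G=\log(1+Z)-\log(\varepsilon+Z)$. ∎

## 3 A common apex for all masses

In this section, we reduce both fields to a family of model spaces indexed by $\nu\in\frac12\mathbb N_0$. The notation $\lesssim$ and the word *uniformly* refer to constants independent of $\nu$. These constants may depend on $m$ and $n$.

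### 3.1 The massless model

Let $\mathcal D$ be the space of functions $F(\omega)=\int h(t)e^{i\omega t}dt$ with $h\in C_c^\infty(-1,1)$. Let $\mathcal H_\nu$ be its closure in $L^2(\mathbb R,|\omega|^{2\nu}d\omega)$. Define $C_\pm$ on $\mathcal H_\nu$ by
$$\langle F,C_\pm F\rangle=\int_{\pm\omega>0}|F|^2|\omega|^{2\nu}d\omega,$$
and put $K_0=\log C_+-\log C_-$. After substituting $t=\tanh(s/2)$, the elements of $\mathcal D$ take the form
$$F[u](\omega)=\int u(s)\cosh(s/2)^{-2\nu-1}e^{i\omega\tanh(s/2)}ds,\qquad u\in C_c^\infty(\mathbb R).\tag{3.1}$$
We write $\hat u(\xi)=\int u(s)e^{i\xi s}ds$. The following lemma is the known massless result in these coordinates.

**Lemma 3.1.** *With $\gamma(\xi)=4^\nu\pi^{-1}|\Gamma(\nu+\frac12+i\xi)|^2$, we have*
$$\langle F[u],C_\pm F[u]\rangle=\int|\hat u(\xi)|^2\gamma(\xi)e^{\pm\pi\xi}d\xi.\tag{3.2}$$
*Thus $K_0$ acts on $u$ as $2\pi i\,d/ds$. The space $\mathcal D$ is a core for $K_0$, and on it*
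$$K_0F=\pi\big(\omega F+\omega F''+(2\nu+1)F'\big).\tag{3.3}$$

*Proof.* We have
$$\int_0^\infty e^{i\omega(t-t')}\omega^{2\nu}d\omega=\frac{\Gamma(2\nu+1)}{(0-i(t-t'))^{2\nu+1}},\qquad t-t'=\frac{\sinh\frac{s-s'}2}{\cosh\frac s2\cosh\frac{s'}2}.$$
In the variable $u$, the form of $C_+$ therefore has the convolution kernel $\Gamma(2\nu+1)(0-i\sinh\frac s2)^{-2\nu-1}$. This kernel extends analytically to $0<\operatorname{Im}s<2\pi$. At $s+i\pi$, it equals
$$\Gamma(2\nu+1)\cosh(s/2)^{-2\nu-1}=\int\gamma(\xi)e^{i\xi s}d\xi .$$
This proves (3.2) for $C_+$, and reflection gives it for $C_-$. Translations in $s$ preserve $\mathcal D$, so $\mathcal D$ is a core. An integration by parts in (3.1) gives (3.3). ∎

By continuity, (3.1) and (3.2) extend to all Schwartz functions $u$. We write $\langle\omega\rangle=(1+\omega^2)^{1/2}$.

**Lemma 3.2.** *For $F\in\mathcal D$,*
$$\|F'\|\le3\|F\|,\qquad(2\nu+1)\|F\|\le6\|\omega F\|,\qquad(\nu+1)\|F/\langle\omega\rangle\|\le12\|F\|.$$

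*Proof.* Let $F$ be even. Then $F(|k|)$ extends from $\mathbb R^{2\nu+1}$ to an entire function of $\zeta$ bounded by a multiple of $e^{|\operatorname{Im}\zeta|}$, because $|\operatorname{Im}\sqrt{\zeta\cdot\zeta}|\le|\operatorname{Im}\zeta|$. By the Paley–Wiener theorem, it is the Fourier transform of a function supported in the unit ball. Hence $\|F'\|\le\|F\|$.

For every $F\in\mathcal D$, integration by parts gives
$$(2\nu+1)\|F\|^2=-2\operatorname{Re}\langle F',\omega F\rangle.\tag{3.4}$$
In particular, $\|F\|\le2\|\omega F\|$ for even $F$.

An odd $F$ equals $\omega H$ for an even $H\in\mathcal D$. The even case, applied with $\nu$ and with $\nu+1$, gives $\|F'\|\le\|H\|+\|\omega H'\|\le3\|F\|$. Even and odd functions are orthogonal, so the first inequality holds in general. The second follows from (3.4).

The third is trivial for $\nu\le1$. For $\nu\ge1$, the identity $(2\nu-1)\|F/\omega\|^2=-2\operatorname{Re}\langle F',F/\omega\rangle$ gives $(2\nu-1)\|F/\omega\|\le6\|F\|$, which suffices. ∎

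Let $P$ be the projection onto odd functions. Define operators on $\mathcal D$ by
$$\partial F=F',\qquad DF=PF/\omega,\qquad Q=\tfrac12(D\partial+\partial D).$$
If $F=b(\omega^2)+\omega a(\omega^2)$, then $DF=a(\omega^2)$ and $QF=b'(\omega^2)+\omega a'(\omega^2)$. Finally, put $\Lambda=\nu+1+|K_0|$.

**Lemma 3.3.** *The operators*
$$\partial,\quad(\nu+1)D,\quad Q,\quad[\partial,K_0],\quad K_0D,\quad DK_0,\quad K_0Q,\quad QK_0$$
*are uniformly bounded. We have $[Q,K_0]=RQ+\pi D$ with $R$ uniformly bounded. Moreover,*
$$\|F/\langle\omega\rangle\|\lesssim\|\Lambda^{-1}F\|.\tag{3.5}$$

*Proof.* Lemma 3.2 bounds $\partial$, $(\nu+1)D$ and $Q$. Applied with $\nu+1$, it also gives $\|\omega F'\|\le3\|\omega F\|$, so $\omega Q$ is uniformly bounded. By (3.3), $[\partial,K_0]=\pi(1+\partial^2)$.

The same inequalities give $\|K_0F\|\le28\pi\|\omega F\|$, which bounds $K_0D$. Next,
$$DK_0=\pi\big(1+\partial^2+(2\nu+1)D\partial\big)(1-P)$$
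is uniformly bounded. The bounds for $K_0Q$ and $QK_0$ follow by commuting $K_0$ past $\partial$.

With $z=\omega^2$, formula (3.3) reads
$$\pi^{-1}K_0F=\omega\big(b+4zb''+(4\nu+4)b'\big)+za+4z^2a''+(4\nu+8)za'+(2\nu+1)a .$$
Commuting with $Q$, which differentiates $a$ and $b$, gives the stated formula with $R=\pi\big(4\omega(1+P)Q+(4\nu+8)D\big)$.

Finally, (3.3) and Lemma 3.2 give $\|K_0F/\langle\omega\rangle\|\lesssim\|F\|$. Since $|K_0|=K_0\operatorname{sgn}K_0$, we get $\|\Lambda F/\langle\omega\rangle\|\lesssim\|F\|$. This is (3.5). ∎

### 3.2 Partial waves

**Proposition 3.4.** *The space $W$ is a direct sum of sectors that are orthogonal and $C^m_\pm$-invariant for every $m$. Each sector, with the norm $\|\cdot\|_0$, is identified unitarily with some $\mathcal H_\nu$ by a map $\Phi\mapsto F$ such that*
$$\|r^m_\pm\Phi\|^2=\int_{\pm\omega>0}|SF|^2w_m\,d\omega .$$
*The weight $w_m$ vanishes for $|\omega|\le m$. Otherwise $\nu$, $w_m$ and $S$ are as follows, with $\ell\in\mathbb N_0$ and $\epsilon=\pm1$.*

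| field | $2\nu$ | $w_m$ | $S$ |
|---|---|---|---|
| scalar | $2\ell+n-2$ | $(\omega^2-m^2)^\nu$ | $e^{-m^2Q}$ |
| Dirac | $2\ell+n-1$ | $\lvert\omega+\epsilon m\rvert(\omega^2-m^2)^{\nu-1/2}$ | $e^{-m^2Q}(1-\epsilon mD)$ |

*Proof.* Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$. By Bochner's relation [17, Chapter IV], the Fourier transform of $Y(x)\varphi(|x|)$ is $Y(k)a(|k|^2)$, where $a(|k|^2)$ is a multiple of the Fourier transform of $\varphi$ in dimension $n+2\ell$. By the Paley–Wiener argument of Lemma 3.2, smooth data with compact support in $\mathbb B$ correspond exactly to $a(\omega^2)\in\mathcal D$. The radius of the support is the exponential type.

For the scalar field, let $Y$ run through a basis that is orthonormal on the sphere. A sector consists of data with $\hat f=Ya(|k|^2)$ and $\hat g=Yb(|k|^2)$. Put $F=\omega a(\omega^2)+ib(\omega^2)$. Taylor's formula gives
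$$SF=\omega a(\omega^2-m^2)+ib(\omega^2-m^2).$$
Hence $r^m_\pm\Phi=\pm\omega_m^{-1/2}\,Y\cdot(SF)(\pm\omega_m)$. The claim follows from $|k|\,d|k|=\omega_m\,d\omega_m$.

For the Dirac field, the Fischer decomposition [9] gives orthogonal sectors
$$\hat\Phi=a(|k|^2)Y+b(|k|^2)(\alpha\cdot k)Y .$$
Here $Y$ is a homogeneous spinor polynomial of degree $\ell$ with $(\alpha\cdot\nabla)Y=0$ and $\beta Y=\epsilon Y$. Both $Y$ and $(\alpha\cdot k)Y$ are harmonic. For $\omega=\pm\omega_m$, the vector $(\omega+\epsilon m)Y+(\alpha\cdot k)Y$ is an eigenvector of $\alpha\cdot k+m\beta$ with eigenvalue $\omega$. The component of $\hat\Phi$ along it has squared length
$$\frac{\omega+\epsilon m}{2\omega}\,\big|a+(\omega-\epsilon m)b\big|^2\,|Y|^2 .$$
The claim follows with $F=2^{-1/2}\big(a(\omega^2)+\omega b(\omega^2)\big)$. ∎

On $\mathcal H_\nu$, define bounded operators by
$$\langle F,X_\pm F\rangle=\int_{\pm\omega>0}|F|^2w_m\,d\omega,\qquad G=X_++X_-,\qquad Z_\pm=G^{-1}X_\pm .$$
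The bounded operators that preserve $\operatorname{dom}K_0$ and have a bounded commutator with $K_0$ form a Banach algebra. By Lemma 3.3 and $D^2=0$, both $S$ and $S^{-1}$ lie in this algebra, with uniform bounds. Since $\|\Phi\|_m^2=\langle SF,GSF\rangle$ and the norms $\|\cdot\|_m$ and $\|\cdot\|_0$ are equivalent, $G^{\pm1}$ are uniformly bounded. Proposition 3.4 now gives
$$K_m=S^{-1}(\log Z_+-\log Z_-)S.\tag{3.6}$$

## 4 Boundedness of the difference

In this section, we prove Theorem 2.2. Let $U_\tau=e^{\tau\partial}$ be the shift $F\mapsto F(\cdot+\tau)$. For both fields and $|\omega|>m$, we have
$$(|\omega|-m)^{2\nu}\le w_m(\omega)\le(|\omega|+m)^{2\nu}.$$
This is the comparison of legs on which everything rests:
$$U_{\pm m}^*C_\pm U_{\pm m}\le X_\pm\le U_{\mp m}^*C_\pm U_{\mp m}.\tag{4.1}$$

**Proposition 4.1.** *With $\theta=\frac1{10}$, we have $C_\pm^\theta\lesssim X_\pm^\theta\lesssim C_\pm^\theta$.*

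The proof uses the following lemma.

**Lemma 4.2.** *For real $\tau$ and $\theta=\frac1{10}$, we have $U_\tau^*C_\pm^\theta U_\tau\lesssim C_\pm^\theta$, with a constant depending only on $\tau$.*

*Proof.* The operator $t=-i\partial$ multiplies $u$ by $\tanh(s/2)$ and has norm at most $3$. By Lemma 3.1, $e^{i\sigma K_0}$ translates $u$ by $2\pi\sigma$. Hence, for small real $\sigma$,
$$e^{i\sigma K_0}\,t\,e^{-i\sigma K_0}=(t-\tanh\pi\sigma)(1-t\tanh\pi\sigma)^{-1}.$$
For complex $|\sigma|\le\frac1{20}$, we have $|\tanh\pi\sigma|\le\frac16$. On this disc the right-hand side is analytic and has norm at most $7$.

Now $U_\tau=e^{i\tau t}$. Continuing matrix elements between vectors of compact spectral support, we obtain
$$\|e^{\pm\theta K_0/2}U_\tau e^{\mp\theta K_0/2}\|\le e^{7|\tau|}.$$
Since $C_+=(1+e^{-K_0})^{-1}$, we have $C_+\le\min(1,e^{K_0})\le2C_+$. Split $F=F_1+F_2$ according to $K_0\ge0$ and $K_0<0$. Then
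$$\|C_+^{\theta/2}U_\tau F\|\le\|U_\tau F_1\|+\|e^{\theta K_0/2}U_\tau F_2\|\lesssim\|F_1\|+\|e^{\theta K_0/2}F_2\|\lesssim\|C_+^{\theta/2}F\|.$$
For $C_-$, replace $K_0$ by $-K_0$. ∎

*Proof of Proposition 4.1.* Let $U=U_\tau$ and $C=C_\pm$. Inequality (2.2), applied to $(U,C)$ and to $(U^{-1},U^*CU)$, shows that $(U^*CU)^\theta$ and $U^*C^\theta U$ bound each other up to uniform constants. By Lemma 4.2 for $\tau$ and $-\tau$, so do $U^*C^\theta U$ and $C^\theta$. It remains to apply the monotone function $x^\theta$ to (4.1). ∎

*Proof of Theorem 2.2.* By Proposition 4.1 and Lemma 2.5(a), $\log X_\pm\sim\log C_\pm$ uniformly.

For $p,x\ge0$ we have $1-(1-x)_+^p\le\max(p,1)\,x$. With $x=m^2/\omega^2$, this gives
$$|w_m-w_0|\lesssim\Big(\frac1{\langle\omega\rangle}+\frac{\nu+1}{\langle\omega\rangle^2}\Big)w_0.\tag{4.2}$$
For the scalar field, the first term in the bracket can be omitted. By Lemma 3.2 and (3.5),
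$$|\langle F_1,(G-1)F_2\rangle|\lesssim\|F_1\|\,\|F_2/\langle\omega\rangle\|\lesssim\|F_1\|\,\|\Lambda^{-1}F_2\|.$$
Thus $(G-1)\Lambda$ is uniformly bounded. Since $|\log C_\pm|\le\Lambda$, so are $(G-1)\log C_\pm$ and $(G-1)\log X_\pm$.

Lemma 2.5(b) now gives $\log Z_\pm\sim\log X_\pm\sim\log C_\pm$ uniformly. By (3.6),
$$K_m\sim S^{-1}K_0S\sim K_0$$
in every sector, with a bound independent of the sector. Taking the direct sum finishes the proof. ∎

## 5 The difference at high frequency

In this section, we prove Theorem 2.3. The field is scalar throughout, so $X_\pm\le C_\pm$ and $G\le1$. We abbreviate
$$C=C_-,\qquad X=X_-,\qquad Z=Z_-,\qquad L=-\log Z,\qquad L_0=-\log C .$$
On the direct sum of all sectors, we regard $\nu$ as an operator commuting with $K_0$.

### 5.1 Reduction to one leg

Call a bounded sequence $F_j\in W$ *escaping* if $\mathbf 1_{(-\infty,r]}(K_0)F_j\to0$ for every $r$.

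**Lemma 5.1.** *For an escaping sequence, $\langle F_j,EF_j\rangle-\langle F_j,(L-L_0)F_j\rangle\to0$.*

*Proof.* Both operators are bounded, so we may assume that $F_j$ has spectral support in $K_0\ge r_j$ with $r_j\to\infty$. The operators $QK_0$, $Q^*K_0$, $DK_0$ and $(G-1)K_0$ are bounded. Hence $Q$, $Q^*$, $D$ and $G-1$ send $F_j$ to null sequences.

The same then holds for $S-1$ and $(S^{-1}-1)^*$. By Duhamel's formula and $[Q,K_0]=RQ+\pi D$, it also holds for $[K_0,S]$. By (3.6), we may therefore replace $E$ by
$$(L-L_0)+(\log Z_+-\log C_+).$$

We have $(\log C_+)F_j\to0$, so $(\log Z_+)F_j$ is bounded. Moreover,
$$\langle GF_j,(1-Z_+)F_j\rangle=\langle F_j,XF_j\rangle\le\langle F_j,CF_j\rangle\to0 .$$
Split the spectrum of $Z_+$ at $\frac12$. Above $\frac12$, use $-\log z\le2(1-z)$, and below it, use the Cauchy–Schwarz inequality. This gives $\langle GF_j,(\log Z_+)F_j\rangle\to0$. Since $(G-1)F_j\to0$, the lemma follows. ∎

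### 5.2 Fixed angular momentum

Fix a sector with $\ell=1$, so that $\nu>0$. For Schwartz functions of $s$, we use the norm $\|u\|=\|\hat u\|_{L^2}$ and the operator $K=2\pi i\,d/ds$. Put
$$F_\lambda[u]=\big(\gamma(\lambda)e^{\pi\lambda}\big)^{-1/2}F[e^{-i\lambda s}u].$$
By Stirling's formula, $\gamma(\lambda)e^{\pi\lambda}$ is asymptotic to $2\cdot4^\nu\lambda^{2\nu}$ as $\lambda\to\infty$. Dominated convergence in (3.2) gives $\|F_\lambda[u]\|\to\|u\|$. Also,
$$(K_0-2\pi\lambda)F_\lambda[u]=F_\lambda[Ku].\tag{5.1}$$
In particular, $F_\lambda[u]$ is escaping and tends weakly to zero.

**Proposition 5.2.** *For $u\in C_c^\infty(\mathbb R)$ and $t=\tanh(s/2)$,*
$$\liminf_{\lambda\to\infty}\operatorname{Re}\langle F_\lambda[u],EF_\lambda[u]\rangle\ge\pi m\,\langle u,(1-t^2)u\rangle .$$

*Proof.* Write $F=F_\lambda[u]$ and $M=L-2\pi\lambda$. For $\mu\in\mathbb R$, put
$$\phi_\lambda(\mu)=\langle GF,(1+e^{M-\mu})^{-1}F\rangle .$$
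By the spectral theorem, $\phi_\lambda(\mu)$ is the minimum over $H$ of
$$\langle F-H,G(F-H)\rangle+e^{\mu+2\pi\lambda}\langle H,XH\rangle.\tag{5.2}$$

*Test vectors.* Let
$$v=v_0\cdot\Big(\frac{\cosh(s/2)}{\cosh(s/2)+\delta}\Big)^{2\nu+1},\qquad \hat v_0\in C_c^\infty(\mathbb R),\quad\delta>0 .$$
On the strip $-\pi\le\operatorname{Im}s\le0$, we have $\operatorname{Re}\cosh(s/2)\ge0$. So $v$ is analytic there, and $v\to v_0$ in $L^2$ on both boundary lines as $\delta\to0$. Since $e^{-K/2}v=v(\cdot-i\pi)$, these functions are dense in the graph norm of $e^{-K/2}$.

Inside the strip, $\operatorname{Im}t\le0$, so $|e^{i\omega t}|\le1$ for $\omega\le0$. The zero of $v$ at $-i\pi$ cancels the pole of $\cosh(s/2)^{-2\nu-1}$. Moving the contour in (3.1) towards $\operatorname{Im}s=-\pi$ gives
$$\sup_{\omega\le0}|F_\lambda[v](\omega)|=O(\lambda^{-\nu}e^{-\pi\lambda}).\tag{5.3}$$

Take $H=U_mF_\lambda[v]=F_\lambda[e^{imt}v]$. Then
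$$\langle H,XH\rangle=\int_{\omega<0}|F_\lambda[v]|^2\,|\omega|^\nu(|\omega|+2m)^\nu d\omega .$$
By (5.3), bounded intervals contribute $o(e^{-2\pi\lambda})$. The ratio of the weight to $|\omega|^{2\nu}$ tends to $1$ at infinity. Hence (3.2) gives $e^{2\pi\lambda}\langle H,XH\rangle\to\|e^{-K/2}v\|^2$.

Put $\tilde u=e^{-imt}u$. Inserting $H$ into (5.2) and using $G\le1$, we get
$$\limsup_{\lambda\to\infty}\phi_\lambda(\mu)\le\inf_v\big(\|\tilde u-v\|^2+e^\mu\|e^{-K/2}v\|^2\big)=\langle\tilde u,(1+e^{K-\mu})^{-1}\tilde u\rangle .$$

*Integration over $\mu$.* For real $x$, we have $x=\int\big(\mathbf 1_{\mu>0}-(1+e^{x-\mu})^{-1}\big)d\mu$. Therefore
$$\langle GF,MF\rangle=\int\big(\langle GF,F\rangle\mathbf 1_{\mu>0}-\phi_\lambda(\mu)\big)d\mu .$$
The norms $\|MF\|$ stay bounded, by (5.1), the boundedness of $L-L_0$, and $L_0=\log(1+e^{K_0})$. By Chebyshev's inequality, the integrand is $O((1+\mu^2)^{-1})$ uniformly in $\lambda$. Fatou's lemma gives
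$$\liminf_{\lambda\to\infty}\langle GF,MF\rangle\ge\langle\tilde u,K\tilde u\rangle=\langle u,Ku\rangle+\pi m\langle u,(1-t^2)u\rangle .$$
Finally, $(G-1)F\to0$, and (3.2) gives $\langle F,(L_0-2\pi\lambda)F\rangle\to\langle u,Ku\rangle$. Lemma 5.1 completes the proof. ∎

### 5.3 Large angular momentum

**Proposition 5.3.** *Let $\lambda^{3/4}\le\nu\le\lambda$, and let $F\in\mathcal H_\nu$ be a unit vector with spectral support in $\pi\lambda\le K_0\le3\pi\lambda$. Then, uniformly in $\nu$ and $F$ as $\lambda\to\infty$,*
$$|\langle F,(L-L_0)F\rangle|\lesssim\nu/\lambda+o(1).$$

We first show that the threshold $|\omega|=m$ is almost invisible in this range.

**Lemma 5.4.** *There is a constant $c$ such that, for all $\nu\ge1$,*
$$1-G\le\varrho:=c\nu\Lambda^{-2},\qquad C-X\le\eta C,\qquad\text{where }\ \eta:=c\big(\nu^{-1}+\nu^{-3}\max(K_0,0)^2\big).$$

*Proof.* The first bound follows from (4.2) and (3.5).

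For the second, let the subscript $-$ indicate integration over $\omega<0$. For $F\in\mathcal D$, formula (3.3) and integration by parts give
$$\pi^{-1}\operatorname{Re}\langle K_0F,F/\omega\rangle_-=\|F\|_-^2-\|F'\|_-^2-(\nu-\tfrac12)\|F/\omega\|_-^2 .$$
Hardy's inequality $\|F'\|_-\ge(\nu-\frac12)\|F/\omega\|_-$ then yields
$$(\nu^2-\tfrac14)\|F/\omega\|_-^2\le\|F\|_-^2+\pi^{-1}\|K_0F\|_-\|F/\omega\|_- .$$
Since $w_0-w_m\le\nu m^2w_0/\omega^2$, it follows that
$$\langle F,(C-X)F\rangle\lesssim\langle F,(\nu^{-1}+\nu^{-3}K_0^2)CF\rangle ,$$
and this extends to $\operatorname{dom}K_0$. It proves the claim on the spectral subspace $K_0\ge0$.

On the subspace $K_0<0$, use $C-X\le1-G\lesssim\nu^{-1}$ and $C\ge\frac12$. Since $C-X$ is positive, combining the two subspaces costs at most a factor $2$. ∎

*Proof of Proposition 5.3.* Let $I=I(X,G)$ and $I_0=I(C,1)$. Then $I\ge I_0$, and $I-I_0$ is uniformly bounded by Lemma 2.5. The vectors $\log(1+Z)F$ and $\log(1+C)F$ are exponentially small, because $X\le C$. Hence
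$$\langle F,(L-L_0)F\rangle=\langle F,(I-I_0)F\rangle+\langle IF,(G-1)F\rangle+o(1).$$
By (4.2) and (3.5), the second term is $\lesssim\nu\|\Lambda^{-1}IF\|\,\|\Lambda^{-1}F\|\lesssim\nu/\lambda$. It remains to bound $\langle F,IF\rangle$ from above. We split the integral defining $I$ at $s_0=e^{-4\pi\lambda}$.

For $s\le s_0$, Proposition 4.1 gives
$$(X+sG)^{-1}\lesssim s^{\theta-1}X^{-\theta}\lesssim s^{\theta-1}C^{-\theta}.$$
This range contributes $O(s_0^\theta e^{3\pi\lambda\theta})=o(1)$.

For $s\ge s_0$, Lemma 5.4 gives
$$X+sG\ge(1-\eta)C+(1-\varrho)s .$$
The right-hand side is a function of $K_0$, and it is at least $s/4$ for large $\lambda$. Indeed, $\varrho\lesssim\lambda^{-3/4}$ everywhere, $\eta\lesssim\lambda^{-1/4}$ where $K_0\le5\pi\lambda$, and $\eta C\le s_0/4$ where $K_0>5\pi\lambda$. We may therefore invert the inequality.

On the spectral support of $F$, we have $\varrho\lesssim\nu/\lambda^2$ and $I_0\lesssim\lambda$. There,
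$$\int_{s_0}^1\frac{ds}{(1-\eta)C+(1-\varrho)s}\le\frac{I_0-\log(1-\eta)}{1-\varrho}\le I_0+O(\nu/\lambda)+o(1).$$
This proves the proposition. ∎

### 5.4 Moving the focus

*Proof of Theorem 2.3.* Choose $u\in C_c^\infty(\mathbb R)$ with $\|u\|=1$ and with $|t|\le\frac12$ on its support. Let $\Phi_\lambda$ be the Cauchy data corresponding to $F_\lambda[u]$. They are smooth and supported in $\{|x|\le\frac12\}$. Proposition 5.2 gives the first inequality.

Differentiating the function $h$ that corresponds to $F_\lambda[u]$ shows that $\omega F_\lambda[u]=\lambda F_\lambda[u_1]+F_\lambda[u_2]$ for fixed $u_1,u_2\in C_c^\infty(\mathbb R)$. Thus $\Phi_\lambda$ has norm $O(\lambda)$ in $H^{3/2}\oplus H^{1/2}$.

Translation by $y$ changes the coefficients of (2.1) and of the angular momentum operators by $O(|y|)$. Together with (5.1), this gives
$$\|(K_0-2\pi\lambda)\Phi_\lambda^y\|_0+\|\nu\,\Phi^y_\lambda\|_0\lesssim1+|y|\lambda.\tag{5.4}$$

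Next, we claim that for fixed $y\ne0$, the component of $\Phi^y_\lambda$ with $\nu\le\lambda^{3/4}$ tends to zero. By (3.5) and (5.1), $\|F_\lambda[u]/\langle\omega\rangle\|=O(1/\lambda)$, so momenta $|k|\le\lambda^{7/8}$ are negligible.

For larger $|k|$, the angular dependence of $r^0_\pm\Phi_\lambda^y$ is $e^{-i|k|\,\vartheta\cdot y}\,Y(\vartheta)$, with $\vartheta\in S^{n-1}$. At an arbitrarily small cost in $L^2$, we may cut $Y$ off near the two stationary points $\pm y/|y|$. One integration by parts then bounds the $H^{-1}(S^{n-1})$ norm by $O(1/|k|)$. The component of degree at most $\lambda^{3/4}$ is therefore $O(\lambda^{-1/8})$, which proves the claim.

Let $\Pi_\lambda$ be the joint spectral projection onto
$$\pi\lambda\le K_0\le3\pi\lambda,\qquad\lambda^{3/4}\le\nu\le|y|^{1/2}\lambda .$$
By the claim, (5.4) and Chebyshev's inequality,
$$\limsup_{\lambda\to\infty}\|(1-\Pi_\lambda)\Phi^y_\lambda\|_0\lesssim|y|^{1/2}.$$
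Apply Lemma 5.1 and, sector by sector, Proposition 5.3 to $\Pi_\lambda\Phi_\lambda^y$. Since $E$ is bounded, we obtain the second inequality.

The operator $E$ is not compact, because $\Phi_\lambda\to0$ weakly.

Suppose finally that $E$ were pseudodifferential of class $S^0_{1,0}$ on $\mathbb B$. Choose $\chi\in C_c^\infty(\mathbb B)$ equal to $1$ on $\{|x|\le\frac34\}$. The commutators $[\partial_{x_i},\chi E\chi]$ would again have order zero, and hence would be bounded on $H^{1/2}\oplus H^{-1/2}$. The form $q$ of Remark 2.4 is local, translation invariant and bounded on this space. We would therefore have
$$|q(\Phi^y_\lambda,E\Phi^y_\lambda)-q(\Phi_\lambda,E\Phi_\lambda)|\lesssim|y|$$
uniformly in $\lambda$. Since $\|r^0_-\Phi^y_\lambda\|=\|r^0_-\Phi_\lambda\|\to0$, we may replace $q$ by $\langle\cdot,\cdot\rangle_0$ in the limit $\lambda\to\infty$. For small $y\neq0$, this contradicts the two inequalities just proved. ∎
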